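\documentclass{llncs}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}

\newcommand{\HH}{\mathcal{H}}
\newcommand{\ZZ}{\mathcal{Z}}
\newcommand{\ex}{\mathrm{ex}}

\title{A Short Proof That Explicit Hash Families Suffice for Cuckoo Hashing with a Stash}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
A short, self-contained proof is given for the theorem of Aum\"uller,
Dietzfelbinger, and Woelfel (2012) that cuckoo hashing with a stash of size $s$,
run with their explicit hash functions, fails with probability $O(1/n^{s+1})$.
The hash family and the range of parameters are unchanged.
The proof takes a minimal set of keys that either overflows the stash or
is about to exhaust the randomness of the hash functions.
Each of the two hash functions splits such a set into pairs, apart from a
constant number of keys. A single union bound over perfect matchings then gives
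the theorem. No peeling procedure and no enumeration of graphs is needed.
\end{abstract}

\section{Introduction}\label{sec:intro}

In cuckoo hashing, due to Pagh and Rodler~\cite{PR04}, a set $S$ of $n$ keys from
a finite universe $U$ is kept in two tables with $m\ge(1+\varepsilon)n$ cells each.
A cell holds at most one key. Two hash functions
$h_1,h_2\colon U\to[m]=\{0,\dots,m-1\}$ offer every key one cell in each table.
Kirsch, Mitzenmacher, and Wieder~\cite{KMW09} allow $s$ keys to stay outside the
tables, in a \emph{stash}. For constant $s$ and fully random hash functions they
proved that $S$ can then be stored with probability $1-O(1/n^{s+1})$.

Aum\"uller, Dietzfelbinger, and Woelfel~\cite{ADW12} obtained the same bound for an
explicit family $\ZZ$, whose functions take constant time to evaluate and sublinear
space to store. This is the main theorem of their paper.\footnote{Numbered
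statements of~\cite{ADW12} are cited as in the arXiv version of April 2012.}

\paragraph{\textnormal{\textbf{Our contribution.}}}
We give a simpler proof of this theorem, for all parameters it covers.
Like the original proof, ours starts from an elementary lemma about $\ZZ$
(Sect.~\ref{sec:basics}). Three short steps follow.
In Sect.~\ref{sec:obstructions} we define \emph{obstructions}, a notion that
covers both too many keys on too few cells and too many collisions inside the hash
functions. Deleting one key from a minimal obstruction $T$ shows that $T$ meets the
condition under which $h_1$ and $h_2$ are fully random, and that both functions
split almost all of $T$ into pairs.
In Sect.~\ref{sec:counting} we see that $t$ keys can be split like this in at most
$t^{O(1)}\cdot t!$ ways, since they have at most $\sqrt{t!}$ perfect matchings.
Sect.~\ref{sec:stash} contains the union bound.
No result from the literature is used without proof.

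\paragraph{\textnormal{\textbf{Earlier analyses of cuckoo hashing with a stash.}}}
The \emph{cuckoo graph} $G(S,h_1,h_2)$ has the $2m$ cells as nodes, and each key
$x\in S$ contributes an edge between its two cells. Parallel edges are allowed.
The \emph{excess} $\ex(G)$ of a graph $G$ is the least number of edge deletions
after which no component has more than one cycle. The excess of the cuckoo graph is
the smallest stash size with which $S$ can be stored~\cite{KMW09}, and the theorem
is stated as a bound on it. For fully random functions the excess was studied
in~\cite{KMW09} and, with generating functions, by Kutzelnigg~\cite{Kut10};
see also the survey~\cite{Wie17}. Wieder~\cite{Wie18} has a short proof for fully
random functions and no stash.

The family $\ZZ$ extends a construction of Dietzfelbinger and Woelfel~\cite{DW03}.
Its analysis in~\cite{ADW12} has two parts. One part enumerates core graphs of
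excess $s+1$, assuming full randomness. The other shows that $\ZZ$ is unlikely to
lose full randomness on any leafless subgraph. For this, such a subgraph is reduced
in four stages until its numbers of leaves, components, and independent cycles are
bounded, and the last stage needs a separate argument about fundamental cycles.
Both parts rest on a bound for the number of unlabeled graphs with these parameters,
which is derived from a lemma of~\cite{DW03}.
The same authors later turned the method into a general framework~\cite{ADW16},
in which the stash bound is again reached by way of leafless graphs.
These are the closest proofs, and the simplest ones known to us.
Here Lemma~\ref{lem:minimal} replaces the reduction and the core graphs,
Lemma~\ref{lem:count} replaces the enumeration, and the two parts become one.

Several ingredients are borrowed. Lemma~\ref{lem:random} is
\cite[Lemma~2]{ADW12}, with the same proof for part~(b).
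The idea of shrinking a key set until it has enough collisions to be
unlikely, but few enough to be hashed randomly, comes
from~\cite{DW03,ADW12}. So do the observations that the shrunken set may
occupy one cell more than it has keys, and that a constant number of keys witness its
collisions. Comparing a set of keys with the number of its cells, as in Hall's
theorem, is standard; for stashes see~\cite{MP20,Yeo23}.
Counting by perfect matchings is in the spirit of the configuration
model~\cite{BC78,Bol80}. What we add is the joint minimality argument, and the
observation that after it a count of matchings is all one needs.

\section{Basics}\label{sec:basics}

A family of functions from $U$ to $[r]$ is \emph{$\kappa$-wise independent} if a
random member takes independent, uniformly distributed values on any $\kappa$ or fewer
distinct keys. We write $\HH^\kappa_r$ for any such family.

\begin{definition}[\cite{ADW12}]\label{def:Z}
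Let $c,k,\ell,m\ge1$ be integers. A random pair $(h_1,h_2)$ from
$\ZZ=\ZZ^{2k,c}_{\ell,m}$ is obtained by choosing
$f_1,f_2\in\HH^{2k}_m$, $g_1,\dots,g_c\in\HH^{2k}_\ell$, and tables
$z^{(i)}_j\in[m]^\ell$ for $i\in\{1,2\}$, $1\le j\le c$, all uniformly and
independently, and setting
\[
 h_i(x)=\Bigl(f_i(x)+\sum_{j=1}^{c}z^{(i)}_j[g_j(x)]\Bigr)\bmod m .
\]
\end{definition}
As in~\cite{ADW12}, the integers $c$, $k$, and $s\ge0$ are constants.
We write $T-x$ for $T\setminus\{x\}$.

\subsection{Basic Facts}

A function $u$ on $U$ partitions a set $T\subseteq U$ into \emph{blocks} of keys
with equal value. A key of $T$ is \emph{alone} under $u$ if its block has size~1;
otherwise it \emph{collides}. Let $d_u(T)=|T|-|u(T)|$. A block of size $b$
contributes $b-1$ to this number, and $b\le2(b-1)$ for $b\ge2$. Hence:
\begin{itemize}
\item[(F1)] Removing a key from $T$ lowers $d_u(T)$ by 1 if the key collides under
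$u$, and leaves $d_u(T)$ unchanged otherwise.
\item[(F2)] At most $2d_u(T)$ keys of $T$ collide under $u$.
\end{itemize}
The \emph{deficiency} of $T$ is $d(T)=\min_{1\le j\le c}d_{g_j}(T)$.
It is determined by $g_1,\dots,g_c$.

\begin{lemma}[\cite{ADW12}]\label{lem:random}
Let $T\subseteq U$ and $t=|T|$.
\begin{itemize}
\item[\textnormal{(a)}] $\Pr(d(T)\ge k)\le t^{2ck}/\ell^{ck}$.
\item[\textnormal{(b)}] For any fixed $g_1,\dots,g_c$ with $d(T)\le k$, the $2t$
values $h_i(x)$, $i\in\{1,2\}$, $x\in T$, are independent and uniform in $[m]$.
\end{itemize}
\end{lemma}
\begin{proof}
(a) Order $T$ and fix $j$. Then $d_{g_j}(T)$ counts the keys that repeat the
$g_j$-value of an earlier key. If it is at least $k$, there are keys
$x_1<\dots<x_k$ and $y_1,\dots,y_k$ in $T$ with $y_a<x_a$ and $g_j(x_a)=g_j(y_a)$ for
all $a$. There are at most $t^{2k}$ choices for these keys. Each choice involves at
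most $2k$ distinct keys, whose values are therefore independent and uniform.
Revealing the values in the order of the keys shows that the $k$ equations hold with
probability $\ell^{-k}$. So $\Pr(d_{g_j}(T)\ge k)\le t^{2k}/\ell^k$, and (a) follows
because the $g_j$ are independent.

(b) Take $j$ with $d_{g_j}(T)\le k$. If $x\in T$ is alone under $g_j$, no other key
of $T$ reads the entries $z^{(1)}_j[g_j(x)]$ and $z^{(2)}_j[g_j(x)]$. Call such
entries private, and fix all other table entries. By (F2), at most $2k$ keys collide
under $g_j$. They read only fixed entries, so $f_1$ and $f_2$ make their hash values
independent and uniform. Now fix $f_1$ and $f_2$ as well. Each remaining hash value
is a constant plus its own private entry, and the private entries are still
independent and uniform.
\qed
\end{proof}

\section{Patterns and Minimal Obstructions}\label{sec:obstructions}

In this section $(h_1,h_2)$ and its components are fixed. The \emph{surplus} of a
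set $T\subseteq U$ is its number of keys minus its number of cells,
\[
 e(T)=|T|-|h_1(T)|-|h_2(T)| .
\]
Call $x\in T$ a \emph{leaf key} if it is alone under $h_1$ or under $h_2$.
Removing a leaf key also removes a cell, so
\begin{equation}\label{eq:remove}
 e(T-x)\ge e(T)-1\ \text{ for all }x\in T,\qquad
 e(T-x)\ge e(T)\ \text{ for leaf keys }x .
\end{equation}

A \emph{pattern} on $T$ is a pair $P=(P_1,P_2)$ of partitions of $T$. We say that
$T$ \emph{has} pattern $P$ if $P_i$ consists of the blocks of $h_i$, for $i=1,2$.
The \emph{irregularity}
\[
 \lambda(P)=\sum_{i=1}^{2}\,\sum_{B\in P_i}\bigl|\,|B|-2\,\bigr|
\]
measures how far $P$ is from a pair of perfect matchings. Suppose $T$ has pattern
$P$, with $L$ blocks of size~1 in total. The numbers $|B|-2$ add up to $2e(T)$, and
the negative ones among them are $L$ copies of $-1$. Thus
\begin{equation}\label{eq:lambda}
 \lambda(P)=2e(T)+2L .
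\end{equation}

\begin{definition}\label{def:obstruction}
A set $T\subseteq U$ is an \emph{obstruction} if
\[
 \textnormal{(A)}\ \ e(T)\ge s+1\qquad\text{or}\qquad
 \textnormal{(B)}\ \ e(T)\ge-1\ \text{ and }\ d(T)\ge k .
\]
It is \emph{minimal} if no proper subset is an obstruction of either kind.
\end{definition}
Every obstruction is nonempty and has surplus at least $-1$.

\begin{lemma}\label{lem:minimal}
If $T$ is a minimal obstruction and has pattern $P$, then
\[
 d(T)\le k\qquad\text{and}\qquad\lambda(P)\le q:=2(s+1)+8ck .
\]
\end{lemma}
\begin{proof}
If $T$ has a leaf key, let $x$ be one. Otherwise $e(T)\ge0$ by~\eqref{eq:lambda},
and we let $x$ be any key of $T$. In both cases \eqref{eq:remove} gives
$e(T-x)\ge-1$. As $T-x$ is not an obstruction, we have $d(T-x)\le k-1$ and
$e(T-x)\le s$. By (F1) and~\eqref{eq:remove}, $d(T)\le k$ and $e(T)\le s+1$.

Now let $y$ be any leaf key. Then $T-y$ is not an obstruction although
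$e(T-y)\ge e(T)$, which is possible only if $d(T-y)<k\le d(T)$.
By (F1), there is then a $j$ such that $d_{g_j}(T)=k$ and $y$ collides under $g_j$.
By (F2), each $j$ accounts for at most $2k$ such keys. So there are at most $2ck$
leaf keys and $L\le4ck$. Now \eqref{eq:lambda} gives $\lambda(P)\le q$.
\qed
\end{proof}

\section{A Bound for Almost Regular Patterns}\label{sec:counting}

\begin{lemma}\label{lem:count}
On a set of $t$ keys there are at most $(t+1)^{4q}\cdot t!$ patterns $P$ with
$\lambda(P)\le q$.
\end{lemma}
\begin{proof}
We show that each partition $P_i$ can be chosen in at most $(t+1)^{2q}\sqrt{t!}$
ways. In every block of size at least 2, match two keys with each other.
A block $B$ of any size then has exactly $\bigl||B|-2\bigr|$ unmatched keys, so at
most $q$ keys are unmatched. For each unmatched key $x$ record a pair $(x,y)$, where
$y$ is a matched key of the same block, or $y=x$ if the block is $\{x\}$.
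The record and the matching determine $P_i$.

There are at most $(t^2+1)^q\le(t+1)^{2q}$ records. The record tells us which keys
are matched. If there are $r$ of them, they have
$(r-1)(r-3)\cdots1\le\sqrt{r!}\le\sqrt{t!}$ perfect matchings.
\qed
\end{proof}

\section{Cuckoo Hashing With a Stash}\label{sec:stash}

\begin{theorem}[{\cite[Theorem~1]{ADW12}}]\label{thm:main}
Fix $\varepsilon>0$, $0<\delta<1$, and integers $s\ge0$, $k\ge1$, and
$c\ge(s+2)/(\delta k)$. Let $S\subseteq U$ have $n\ge1$ keys, and let
$m\ge(1+\varepsilon)n$ and $\ell\ge n^\delta$. Then a random pair $(h_1,h_2)$ from
$\ZZ^{2k,c}_{\ell,m}$ satisfies
\[
 \Pr\bigl(\ex(G(S,h_1,h_2))\ge s+1\bigr)=O(1/n^{s+1}).
\]
\end{theorem}
\begin{proof}
Let $T_0$ be the set of keys in those components of the cuckoo graph that contain a
cycle. In each of these components keep a spanning tree and one further edge, that
is, as many edges as nodes. This deletes $e(T_0)$ edges and leaves no component with
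more than one cycle, so $e(T_0)\ge\ex(G(S,h_1,h_2))$. Hence, if the excess is at least
$s+1$, then $S$ contains an obstruction, and therefore a minimal one.
We bound the probability $p$ of the latter event.

Fix a set $T\subseteq S$ of $t\ge1$ keys and a pattern $P$ on $T$. Let $E_{T,P}$ be
the event that $T$ is a minimal obstruction and has pattern $P$. In this event the
surplus of $T$ is $e:=t-|P_1|-|P_2|$. We claim that
\begin{equation}\label{eq:one}
 \Pr(E_{T,P})\le\frac{t^{2ck}}{m^{t-1}\,n^{s+2}} .
\end{equation}
Condition on $g_1,\dots,g_c$. If $d(T)>k$, then $E_{T,P}$ is impossible by
Lemma~\ref{lem:minimal}. If $d(T)\le k$, then by Lemma~\ref{lem:random}(b) the
probability that each $h_i$ is constant on every block of $P_i$ is
$m^{|P_1|+|P_2|}/m^{2t}$. So in both cases
\[
 \Pr(E_{T,P}\mid g_1,\dots,g_c)\le m^{-t-e} .
\]
For $e\ge s+1$ this gives \eqref{eq:one}, since $m\ge n$. For $e\le s$, the event
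$E_{T,P}$ requires (B): we must have $e\ge-1$, and $g_1,\dots,g_c$ must satisfy
$d(T)\ge k$. Lemma~\ref{lem:random}(a) then yields
$\Pr(E_{T,P})\le m^{1-t}\cdot t^{2ck}/\ell^{ck}$, and \eqref{eq:one} follows from
$\ell^{ck}\ge n^{\delta ck}\ge n^{s+2}$.

By Lemma~\ref{lem:minimal}, only patterns with $\lambda(P)\le q$ can occur, and
Lemma~\ref{lem:count} bounds their number. Summing \eqref{eq:one} over $T$ and $P$,
and using $\binom nt\,t!\le n^t$, we get
\[
 p\le\sum_{t=1}^{n}\binom nt\cdot(t+1)^{4q}\,t!\cdot\frac{t^{2ck}}{m^{t-1}\,n^{s+2}}
 \le\frac1{n^{s+1}}\sum_{t\ge1}\frac{(t+1)^{4q+2ck}}{(1+\varepsilon)^{t-1}} .
\]
The last series converges, and its value depends only on $\varepsilon$, $s$, $c$,
and $k$.
\qed
\end{proof}

\subsection*{Concluding Remarks}

The proof shows that with probability $1-O(1/n^{s+1})$ the set $S$ contains no
obstruction of either kind. The key set $T$ of a leafless or connected subgraph of
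the cuckoo graph has $e(T)\ge-1$, so in this event all such sets have $d(T)<k$.
For leafless subgraphs, this is the fact on which the simulation of uniform hashing
in \cite[Theorem~2]{ADW12} is based.

The distribution of the $g_j$ enters only through Lemma~\ref{lem:random}(a).
For $k=1$ that bound holds as soon as any two keys collide with probability at most
$2/\ell$, because $\binom t2\cdot2/\ell\le t^2/\ell$. So the proof also covers the
variant of $\ZZ$ with $2$-universal functions $g_j$ used in~\cite{ADW16}.

For fully random hash functions one can drop condition (B) and
Lemma~\ref{lem:random}. A minimal obstruction then has surplus $s+1$ and no leaf
key, and Lemma~\ref{lem:count} with $q=2(s+1)$, followed by the same summation,
gives the bound of~\cite{KMW09}.

\begin{thebibliography}{12}

\bibitem{ADW12}
Aum\"uller, M., Dietzfelbinger, M., Woelfel, P.:
Explicit and efficient hash families suffice for cuckoo hashing with a stash.
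arXiv:1204.4431 (2012). Journal version: Algorithmica 70(3), 428--456 (2014)

\bibitem{ADW16}
Aum\"uller, M., Dietzfelbinger, M., Woelfel, P.:
A simple hash class with strong randomness properties in graphs and hypergraphs.
arXiv:1611.00029 (2016)

\bibitem{BC78}
Bender, E.A., Canfield, E.R.:
The asymptotic number of labeled graphs with given degree sequences.
J. Combin. Theory Ser. A 24(3), 296--307 (1978)

\bibitem{Bol80}
Bollob\'as, B.:
A probabilistic proof of an asymptotic formula for the number of labelled regular
graphs. European J. Combin. 1(4), 311--316 (1980)

\bibitem{DW03}
Dietzfelbinger, M., Woelfel, P.:
Almost random graphs with simple hash functions.
In: Proc. 35th STOC, pp. 629--638 (2003)

\bibitem{KMW09}
Kirsch, A., Mitzenmacher, M., Wieder, U.:
More robust hashing: Cuckoo hashing with a stash.
SIAM J. Comput. 39(4), 1543--1561 (2009)

\bibitem{Kut10}
Kutzelnigg, R.:
A further analysis of cuckoo hashing with a stash and random graphs of excess $r$.
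Discrete Math. Theor. Comput. Sci. 12(3), 81--102 (2010)

\bibitem{MP20}
Minaud, B., Papamanthou, C.:
Generalized cuckoo hashing with a stash, revisited.
arXiv:2010.01890 (2020)

\bibitem{PR04}
Pagh, R., Rodler, F.F.:
Cuckoo hashing. J. Algorithms 51(2), 122--144 (2004)

\bibitem{Wie17}
Wieder, U.:
Hashing, load balancing and multiple choice.
Found. Trends Theor. Comput. Sci. 12(3--4), 275--379 (2017)

\bibitem{Wie18}
Wieder, U.:
Another proof of cuckoo hashing with new variants.
arXiv:1806.02004 (2018)

\bibitem{Yeo23}
Yeo, K.:
Cuckoo hashing in cryptography: Optimal parameters, robustness and applications.
In: Proc. CRYPTO 2023, pp. 197--230 (2023)

\end{thebibliography}

\end{document}
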